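\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newcommand{\RR}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\cL}{\mathcal L}
\newcommand{\cG}{\mathcal G}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cT}{\mathcal T}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title{Sharp non-diffusive asymptotics for\\ a quasilinear viscous Hamilton-Jacobi equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For all $1<q<p$, we find the optimal rate at which non-negative solutions to $\partial_t u=\Delta_p u+|\nabla u|^q$ vanishing at infinity approach their non-diffusive self-similar limit. If $q>p-1$, the error has a universal expansion made of a logarithmic term, a constant inherited from a unique singular solution, and a travelling wave. If $q<p-1$, it is described by a compact convex set, and every such set occurs. We also locate the free boundary for $p>2$, and show that the supremum of the solution becomes constant in finite time if $q<p/2$.
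\end{abstract}

\section{Introduction}

We study the behaviour as $t\to\infty$ of the solution to the Cauchy problem
\begin{equation}\label{a1}
\partial_t u=\Delta_p u+|\nabla u|^q\quad\mbox{in } Q_\infty:=(0,\infty)\times\RR^N,\qquad u(0)=u_0,
\end{equation}
where $\Delta_pu:=\operatorname{div}(|\nabla u|^{p-2}\nabla u)$. Our standing assumptions are
\begin{equation}\label{a2}
1<q<p,\qquad u_0\in\mathcal C_0(\RR^N)\cap W^{1,\infty}(\RR^N),\qquad u_0\ge0,\qquad u_0\not\equiv0.
\end{equation}
Thus $\omega(R):=\sup_{|x|\ge R}u_0(x)$ tends to zero as $R\to\infty$, and the diffusion may be degenerate, linear, or singular. The norm $\|u(t)\|_\infty$ is non-increasing and has a limit $M\ge0$. The main theorem of Lauren\c cot \cite{La08} states that, if $p>2$ and $M>0$, then $\|u(t)-h_\infty(t)\|_\infty\to0$, where
$$
h_\infty(t,x):=H_\infty\Big(\frac{|x|}{t^{1/q}}\Big),\qquad H_\infty(r):=\big(M-\gamma_q\,r^{q/(q-1)}\big)_+,\qquad\gamma_q:=(q-1)q^{-q/(q-1)} .
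$$
For $p=2$ this is due to Benachour, Karch, and Lauren\c cot \cite{BKL04}. Both proofs use compactness and give no rate. Our first result provides one. We put
$$
\nu:=p-q,\qquad\mu:=\frac{p-q}q,\qquad\kappa:=\frac1q\Big(N-1+\frac{p-1}{q-1}\Big).
$$

\begin{thm}\label{th1}
Assume \eqref{a2}. There are $C,c>0$ such that, for large $t$,
$$
\|u(t)-h_\infty(t)\|_\infty\le\omega(ct^{1/q})+C\begin{cases}t^{-(p-q)/q}\log t&\mbox{if } q\ge p-1,\\ t^{-1/q}&\mbox{if } q<p-1.\end{cases}
$$
\end{thm}

Our main result identifies the error. Let
$$
\zeta(t,x):=\Big(\frac{|x|}{qt}\Big)^{1/(q-1)},\qquad\lambda(t):=\Big(\frac M{(q-1)t}\Big)^{1/q},\qquad R_\infty(t):=qt\lambda(t)^{q-1}.
$$
Then $h_\infty=(M-(q-1)t\zeta^q)_+$ is supported in the ball of radius $R_\infty(t)$. Its slope is $\zeta$ inside this ball and $\lambda$ at the edge. We set
$$
P(t,x):=-(q-1)t\zeta^q-\kappa\,\zeta^\nu\log\big(t\zeta^{q-\nu}\big),\qquad P(t,0):=0.
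$$
Finally, let $G\in\mathcal C^1(\RR)$ be the convex travelling wave profile defined by
\begin{equation}\label{a3}
\big((G')^{p-1}\big)'=G'-(G')^q,\qquad G(r)-r_+\to0\quad\mbox{as } |r|\to\infty .
\end{equation}

\begin{thm}\label{th2}
Assume \eqref{a2} and $M>0$. The following expansions hold as $t\to\infty$, uniformly in $x\in\RR^N$.
\begin{itemize}
\item[(a)] If $q>p-1$ and $\omega(R)=o(R^{-\nu})$, then
$$
u=\lambda^\nu\,G\Big(\frac{M+P+c_\star\zeta^\nu}{\lambda^\nu}\Big)+o(t^{-\mu}),
$$
where $c_\star\in\RR$ depends only on $N$, $p$, and $q$.
\item[(b)] If $q=p-1$ and $u_0$ is compactly supported, then $u=(M+P)_++O(t^{-\mu})$.
\item[(c)] If $q<p-1$ and $\omega(R)=o(R^{-1})$, there is a non-empty compact convex set $K$ such that
$$
u(t,x)=H_\infty\Big(\frac{\dist(x,K)}{t^{1/q}}\Big)+o(t^{-1/q}).
$$
Every such pair $(M,K)$ arises from a compactly supported $u_0$.
\end{itemize}
\end{thm}

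The condition $M>0$ is automatic in (b) and (c) \cite[Section~5]{La08}. The difference between these profiles and $h_\infty$ is asymptotically largest near the edge of the support, which gives
$$
\lim_{t\to\infty}\frac{t^\mu}{\log t}\,\|u(t)-h_\infty(t)\|_\infty=\kappa\mu\Big(\frac M{q-1}\Big)^\mu\qquad\mbox{in cases (a) and (b)},
$$
$$
\lim_{t\to\infty}t^{1/q}\,\|u(t)-h_\infty(t)\|_\infty=\Big(\frac M{q-1}\Big)^{1/q}\max_{y\in K}|y|\qquad\mbox{in case (c)}.
$$
Hence Theorem~\ref{th1} is optimal for every $(N,p,q)$. The exponent $q=p-1$ separates two behaviours. Above it, the initial condition enters the expansion only through $M$. Below it, the solution retains the shape of an arbitrary convex set.

\begin{rem}\label{re3}
If $u_0$ is radially non-increasing, then $u(t,x)\ge\omega(2|x|)-o(|x|^{-\nu})$ as $|x|\to\infty$, uniformly in $t$. So the tail term in Theorem~\ref{th1} is needed, and for such data the decay assumptions in (a) and (c) are necessary. Our result is less complete for $q=p-1$: we do not know whether compact support can be replaced by a decay condition in (b), and we do not identify the remainder, which has the size of a translation in $x$.
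\end{rem}

When $p>2$, we have $\{G>0\}=(-r_\star,\infty)$ for some $r_\star>0$, and we can locate the free boundary.

\begin{cor}\label{co4}
Let $p>2$, $M>0$, and let $u_0$ be compactly supported. Put $K:=\{0\}$ if $q\ge p-1$. For large $t$,
$$
\{\dist(\cdot,K)<R_-(t)\}\subset\{u(t)>0\}\subset\{\dist(\cdot,K)<R_+(t)\},
$$
where
$$
R_\pm(t)-R_\infty(t)=\begin{cases}-\lambda^{\nu-1}\big(\kappa\log(t\lambda^{q-\nu})-c_\star-r_\star+o(1)\big)&\mbox{if } q>p-1,\\ -(\kappa/q)\log t+O(1)&\mbox{if } q=p-1,\\ o(1)&\mbox{if } q<p-1.\end{cases}
$$
\end{cor}

The logarithm comes from integrating $\Delta_ph_\infty=-\kappa\zeta^\nu/t$ along characteristics. For linear diffusion and Lipschitz data, the same mechanism produces the vanishing viscosity rate $\e|\log\e|$ of \cite{CD25,CCCPQ}. The barriers in \cite{CCCPQ} are envelopes of plane waves, and so are ours. Those results do not apply directly here, even for $p=2$, since the rescaled initial data concentrate at a point and their height is in general not $M$. The delay found for $q=p-1$ resembles that of Fisher-KPP fronts \cite{DQZ}. A connection between this exponent and KPP fronts was found in \cite{ILV11} for gradient absorption.

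The main difficulty is that $M$ is only known as a limit, so that one has to control how it is approached.

\begin{thm}\label{th5}
Assume \eqref{a2} and put $m(t):=\|u(t)\|_\infty-M$. There are $A,C>0$ depending only on $N$, $p$, and $q$ such that $M\ge\|u_0\|_\infty-A\|\nabla u_0\|_\infty^\nu$ and
\begin{itemize}
\item[(a)] $m(t)\le Ct^{-(p-q)/(2q-p)}$ if $q>p/2$;
\item[(b)] $m(t)\le A\|\nabla u_0\|_\infty^\nu\,e^{-t/C}$ if $q=p/2$;
\item[(c)] $m(t)=0$ for $t\ge C\|\nabla u_0\|_\infty^{p-2q}$ if $q<p/2$.
\end{itemize}
If $q>p-1$ and $M>0$, then $t^{(p-q)/(2q-p)}m(t)$ converges to a positive constant depending only on $N$, $p$, and $q$.
\end{thm}

When $M=0$ and $q>p-1$, the bound (a) is proved in \cite{Gi05} for $p=2$ and in \cite[Section~5]{La08} for $p>2$. In place of the semiconvexity estimate of \cite{La08}, we use the following two inequalities.

\begin{prop}\label{pr6}
There is $A\ge6$ depending only on $N$, $p$, and $q$ such that, with
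$$
\cE(t):=\sup_{x\in\RR^N}\big\{u(t,x)+A|\nabla u(t,x)|^\nu\big\},
$$
we have, for $t\ge t_0>0$ and $x\in\RR^N$,
\begin{align}
&u(t,x)+A|\nabla u(t,x)|^\nu+\frac{q-1}2(t-t_0)|\nabla u(t,x)|^q\le\cE(t_0),\label{a4}\\
&u(t,x)\ge2u(t_0,x)-\cE(t_0).\label{a5}
\end{align}
\end{prop}

The proof of \eqref{a4} is a Bernstein argument, related to those in \cite{BtL08,IL12}.

Section~\ref{s2} collects known facts and a truncation lemma. Barriers are built in Section~\ref{s3}, and Proposition~\ref{pr6} and the bounds of Theorem~\ref{th5} are proved in Section~\ref{s4}. Section~\ref{s5} contains the proofs of Theorem~\ref{th1} and Theorem~\ref{th2}(b),(c). The remaining statements are proved in Section~\ref{s6}, with the help of a uniqueness result established in the appendix.

The positive constants $C$, $C_i$, $c$ depend only on $N$, $p$, and $q$ in Sections~\ref{s2}--\ref{s4}. Afterwards they may also depend on the solution.

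\section{Preliminary results}\label{s2}

Put $\cL w:=\partial_tw-\Delta_pw-|\nabla w|^q$. Viscosity solutions are understood in the sense of Ohnuma and Sato \cite{OS97}, which covers all $p>1$. Test functions must be sufficiently flat at their spatial critical points, and only the sign of the time derivative is tested there. Thus a $\mathcal C^1$ function $Z$, smooth where $\nabla Z\ne0$, is a supersolution if $\cL Z\ge0$ where $\nabla Z\ne0$ and $\partial_tZ\ge0$ elsewhere. The reversed inequalities give a subsolution. We use the following known facts.

\begin{prop}\label{prb1}
\begin{itemize}
\item[(i)] Problem \eqref{a1} has a unique bounded and uniformly continuous viscosity solution. It is a weak solution, $0\le u\le\|u_0\|_\infty$, and $|\nabla u|\le\|\nabla u_0\|_\infty$.
\item[(ii)] Bounded and uniformly continuous sub- and supersolutions in a cylinder are ordered if they are ordered on its parabolic boundary. Locally uniform limits of solutions are solutions.
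\item[(iii)] If $w$ is a weak solution to $\cL w=0$ and $w$, $\nabla w$ are bounded, then $w$ and $\nabla w$ satisfy interior H\"older estimates depending only on these bounds.
\end{itemize}
\end{prop}

For (i), see \cite[Section~2]{La08} if $p>2$, \cite{GGK03} if $p=2$, and \cite[Section~6]{IL12} (for $\|u_0\|_\infty-u$) and \cite{Si21} if $p<2$. For (ii), see \cite[Theorems~3.9 and~6.1]{OS97}. Part (iii) is the regularity theory for the $p$-Laplacian equation with a bounded right-hand side \cite[Chapter~IX]{DB93}. By (iii) and Schauder theory, solutions are smooth, with estimates, where their gradient does not vanish.

Unbounded barriers are tacitly truncated by constants. We also compare a solution $w$ with a barrier $Z$ in bounded non-cylindrical sets $\mathcal O$, relatively open in $\{t\le T\}$. This reduces to (ii): if $Z$ is a subsolution and $Z\le w$ on the relative boundary of $\mathcal O$, then the function equal to $\max\{Z,w\}$ in $\mathcal O$ and to $w$ elsewhere is a subsolution. Supersolutions are handled in the same way.

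The equation is invariant under the scaling
$$
\cT_\sigma w(t,x):=\sigma^\nu w(\sigma^{q-\nu}t,\sigma^{1-\nu}x),\qquad\sigma>0,
$$
which multiplies slopes by $\sigma$ and leaves $P$ and $\zeta^\nu$ unchanged.

The travelling wave \eqref{a3} comes from \cite{GK04} and is used in \cite{La08} to bound supports. Its slope $\theta=G'$ is obtained by inverting a primitive of $(p-1)\theta^{p-3}/(1-\theta^{q-1})$ on $(0,1)$, and is extended by zero if $p>2$. Since $\theta$ is integrable at $-\infty$ and $1-\theta$ at $+\infty$, the normalization in \eqref{a3} is possible. We have $r_+\le G(r)\le r_++G(0)$ and $0\le G(r)-rG'(r)\le G(0)$. Hence
$$
\cG_{\ell,\delta}(v):=\ell+\delta\,G\Big(\frac{v-\ell}\delta\Big),\qquad \ell,v\in\RR,\quad\delta>0,
$$
is non-decreasing and Lipschitz continuous in each of $\ell$, $\delta$, $v$, and
\begin{equation}\label{b1}
0\le\cG_{\ell,\delta}(v)-\max\{\ell,v\}\le G(0)\delta,\qquad\cG_{\ell,\delta}(v)\le\max\{\ell,v+r_\star\delta\}\ \mbox{ if } p>2.
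\end{equation}
Where $\nabla V\ne0$ and $\theta:=G'((V-\ell)/\delta)>0$, the chain rule and \eqref{a3} give
\begin{equation}\label{b2}
\cL\,\cG_{\ell,\delta}(V)=\theta\,\cL V+(\theta-\theta^{p-1})\Delta_pV+(\theta-\theta^q)|\nabla V|^q\Big(1-\frac{|\nabla V|^\nu}\delta\Big).
\end{equation}
Fix $\e_0\in(0,1)$ such that $2\e_0(\theta-\theta^{p-1})\le\theta-\theta^q$ on $[0,1]$.

\begin{lem}\label{leb2}
Let $V$ be Lipschitz continuous and $\mathcal C^1$ in $[t_0,\infty)\times\RR^N$, with $\partial_tV\ge(1-\e_0)|\nabla V|^q$ and $2|\nabla V|^\nu\le\delta$. Where $\nabla V\ne0$, assume that $V$ is smooth and $\Delta_pV\le0\le\cL V$. If $u(t_0)\le\max\{\ell,V(t_0)\}$, then $u\le\cG_{\ell,\delta}(V)$ for $t\ge t_0$.
\end{lem}

\begin{proof}
Let $d:=\min\{-\Delta_pV,\e_0|\nabla V|^q\}\ge0$, so that $\partial_tV\ge|\nabla V|^q-d$. The first two terms on the right of \eqref{b2} add up to
$$
\theta(\partial_tV-|\nabla V|^q)-\theta^{p-1}\Delta_pV\ge-(\theta-\theta^{p-1})d\ge-\tfrac12(\theta-\theta^q)|\nabla V|^q,
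$$
which the third term compensates. Also $\partial_t\cG_{\ell,\delta}(V)\ge0$ everywhere. So $\cG_{\ell,\delta}(V)$ is a supersolution, and we conclude by comparison.
\end{proof}

The lemma applies in particular to the plane waves $\mathrm{const}+t|\xi|^q-\xi\cdot x$.

\begin{lem}\label{leb3}
Let $L:=\|u_0\|_\infty+3$. If $R\ge t^{1/q}>0$ and $|x|\ge LR$, then
$$
u(t,x)\le\omega_*(R):=\omega(R)+2R^{-\nu}G(-R^\nu/2).
$$
\end{lem}

\begin{proof}
For a unit vector $e$, use Lemma~\ref{leb2} with $V=\|u_0\|_\infty+1+tR^{-q}-x\cdot e/R$, $\ell=\omega(R)$, $\delta=2R^{-\nu}$, and $t_0=0$. We have $V\le-1$ if $t\le R^q$ and $x\cdot e\ge LR$.
\end{proof}

Note that $\omega_*(R)=\omega(R)+o(R^{-\nu})$, and that $\omega_*(R)=0$ for large $R$ if $p>2$ and $u_0$ is compactly supported. By Lemma~\ref{leb3} and Proposition~\ref{prb1}(iii), both $u(t)$ and $\nabla u(t)$ vanish at infinity for $t>0$.

\section{Radial barriers}\label{s3}

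\begin{prop}\label{prc1}
There are $B\ge1$ and radially non-increasing functions $V^\pm$ on $[0,\infty)\times\RR^N$, depending only on $N$, $p$, and $q$, such that $V^\pm(0,0)=0$ and the following hold.
\begin{itemize}
\item[(i)] $|\nabla V^+|\le4$, and $V^+$ satisfies the assumptions on $V$ in Lemma~\ref{leb2} with $\delta=2\cdot4^\nu$.
\item[(ii)] $V^-$ is continuous with values in $[-\infty,\infty)$, is a subsolution in $Q_\infty$, and tends to $-\infty$ as $|x|\to\infty$, locally uniformly in $t$. Moreover $V^-(t,0)\ge-B$. The function $W(|x|):=-V^-(0,x)$ is $\mathcal C^1$ where it is finite, and there
$$
W(r)\le B\big(1+W'(r)^\nu\big),\qquad W'(r)\le1\ \Longrightarrow\ r\le B.
$$
\item[(iii)] If $\sigma>0$, $t\ge\sigma^{\nu-q}$, and $|x|\le\sigma^{q-1}t/2$, then
$$
|\cT_\sigma V^\pm-P|\le B\sigma^\nu,\qquad|\partial_t\cT_\sigma V^\pm|\le B\sigma^q,\qquad|\nabla\cT_\sigma V^\pm|\le\sigma.
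$$
\end{itemize}
\end{prop}

\begin{proof}
We look for $V(t,x)=\inf_{s\in I}\{\Phi(t,s)-s|x|\}$, where, for $t>0$, $\partial_s\Phi(t,\cdot)$ is an increasing bijection from an interval $I$ starting at $0$ onto $[0,\infty)$. The infimum is attained where $\partial_s\Phi=|x|$. Then $V$ is $\mathcal C^1$, $|\nabla V|=s$, $\partial_tV=\partial_t\Phi$, and, for $x\ne0$,
\begin{equation}\label{c1}
-\Delta_pV=\cD[\Phi]:=\frac{(p-1)s^{p-2}}{\partial_s^2\Phi}+\frac{(N-1)s^{p-1}}{\partial_s\Phi},\qquad\cL V=\partial_t\Phi+\cD[\Phi]-s^q.
\end{equation}
Observe that $\cD[s^q]=\kappa s^\nu$.

\smallskip\noindent\textsl{Step 1: choice of $\Phi$.} For each sign we take $J,J_0\in\mathcal C^1(I)$, smooth with positive second derivatives for $s>0$, such that $J=s^q$ on $[0,1]$ and $J_0=J$ on $[0,3]$.
\begin{itemize}
\item For $V^+$, let $I=[0,4)$, $J=s^q$, and $J_0'(s)\to\infty$ as $s\to4$.
\item For $V^-$, let $I=[0,\infty)$, let $J''/(s^q)''$ be non-increasing and equal to $1/2$ for $s\ge3/2$, and let $J_0''=s^{\nu-2}$ for $s\ge4$. Then $J\le s^q$ everywhere and $J\le(1-c)s^q$ for $s\ge2$. For $s\ge3$ we have $J_0'\ge\int_{s/2}^sJ_0''\ge cs^{\nu-1}$, hence $\cD[J_0]\le Cs^q$.
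\end{itemize}
Let $\chi$ be smooth, with $0\le\chi\le1$, $\chi=1$ on $[0,2]$, and $\chi=0$ on $[3,\infty)$. The function $g:=\chi s^{-\nu}\cD[J]$ is smooth and equals $\kappa$ on $[0,1]$. For a large $t_1$, put $\tau:=t+t_1$, $X:=s^q+\tau^{-1/2}$, $\e:=\min\{\mu,1\}/5$, and
$$
\Phi:=tJ+t_1J_0-\Theta\mp\tau^{-\e}+\mathrm{const},\qquad\Theta:=g(s)X^\mu\log\tau,
$$
where the constant ensures $\Phi(0,0)=0$.

\smallskip\noindent\textsl{Step 2: the differential inequalities.} In this step the constants do not depend on $t_1$. Let $0<s\le3$. Since $X^{\mu-1}\le C\tau^{1/2}$ and $s^q\le X$, we have $|\partial_s^j\Theta|\le Cs^{q-j}\tau^{1/2}\log\tau$ for $j=1,2$. Hence
\begin{equation}\label{c2}
\partial_s^j\Phi=\tau J^{(j)}\big(1+O(\tau^{-1/2}\log\tau)\big),\qquad j=1,2.
\end{equation}
Thus $\partial_s\Phi$ is a bijection as required when $t_1$ is large, and $\cD[\Phi]=\cD[J]/\tau+O(\tau^{-1-2\e})$. Next, $|X^\mu-s^\nu|+X^{\mu-1}\tau^{-1/2}\le C\tau^{-\min\{\mu,1\}/2}$, so that
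\begin{align}
\partial_t\Phi&=J-\chi\,\cD[J]/\tau\pm\e\tau^{-1-\e}+O(\tau^{-1-2\e}),\label{c3}\\
\cL V^\pm&=J-s^q+(1-\chi)\cD[J]/\tau\pm\e\tau^{-1-\e}+O(\tau^{-1-2\e}).\label{c4}
\end{align}
For large $t_1$, \eqref{c4} gives $\pm\cL V^\pm\ge0$ when $0<s\le3$. For $V^-$ and $s\in[2,3]$, this uses $J\le(1-c)s^q$. When $s\ge3$, \eqref{c1} gives $\cL V^+=\cD[\Phi]>0$ and $\cL V^-\le-cs^q+Cs^q/t_1\le0$. Letting $s\to0$ in \eqref{c3} yields $\partial_tV^-(t,0)\le0$. Finally, $\kappa s^\nu/\tau\le\e_0s^q+C\tau^{-1-\mu}$ on $[0,3]$, as is seen by distinguishing whether $\e_0\tau s^q\ge3^\nu\kappa$ or not. So \eqref{c3} gives $\partial_tV^+\ge(1-\e_0)s^q$, which is also clear for $s\ge3$. We now fix $t_1$. Then (i) holds and $V^-$ is a subsolution.

\smallskip\noindent\textsl{Step 3: the bounds.} We have $V^-\le\Phi(t,1)-|x|$, and $V^-(t,0)=\Phi(t,0)$ is bounded. At $r=\partial_s\Phi(0,s)$ we have $W'(r)=s$ and $W(r)=\int_0^s\xi\,\partial_s^2\Phi(0,\xi)\,d\xi$, which is comparable to $s^\nu$ for large $s$. This gives the bounds on $W$ and its continuity with values in $[0,\infty]$. Since $V^-$ is upper semicontinuous and $V^-(t,x)\ge-W(|x|)-Ct$, it is continuous up to $t=0$. This proves (ii).

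In (iii) we may take $\sigma=1$. By \eqref{c2}, the minimizer satisfies $s\le1$ and $s\le\zeta(1+C\tau^{-1/3})$. The derivative bounds follow, and $s^\nu\log t\le\zeta^\nu\log t+C$. On $[0,1]$ we have $\Phi=ts^q-\kappa s^\nu\log t+O(1)$. Moreover $ts^q-s|x|\ge-(q-1)t\zeta^q$, with equality at $s=\zeta\le1$. Therefore $V^\pm=-(q-1)t\zeta^q-\kappa\zeta^\nu\log t+O(1)=P+O(1)$.
\end{proof}

\section{Gradient estimate and decay of $\|u(t)\|_\infty$}\label{s4}

We fix
$$
C_1:=(p-1)^2+\frac{(N-1)(p-2)^2}4,\qquad A:=\max\Big\{6B,\frac{2C_1}{\nu(q-1)}\Big\},\qquad E(t):=\cE(t)-M.
$$

\begin{lem}\label{led1}
Let $t_0>0$, $\sigma>0$, and $y\in\RR^N$ satisfy $\cE(t_0)-u(t_0,y)\le2B\sigma^\nu$. Then
$$
u(t,x)\ge\cE(t_0)-3B\sigma^\nu+\cT_\sigma V^-(t-t_0,x-y),\qquad t\ge t_0,\ x\in\RR^N.
$$
\end{lem}

\begin{proof}
By scaling and translation, let $\sigma=1$ and $y=0$. The function $w:=\cE(t_0)-u(t_0)$ satisfies $A|\nabla w|^\nu\le w$ and $w(0)\le2B$. By comparison, it suffices to show that $w(x)<3B+W(|x|)$ for all $x$. Otherwise, take a point $x$ of least norm $r>0$ where equality holds. There $|\nabla w(x)|\ge W'(r)$, so $6BW'(r)^\nu\le4B+BW'(r)^\nu$. Hence $W'(r)\le1$, $r\le B$, and $W(r)\le2B$. In $B(0,r)$ we thus have $w\le5B$ and $|\nabla w|<1$. This contradicts $w(x)-w(0)\ge B\ge r$.
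\end{proof}

\begin{lem}\label{led2}
Let $Z:=u+A|\nabla u|^\nu+\tau(t)|\nabla u|^q$, with $\tau\ge0$ smooth. If $t>0$, $Z(t,\cdot)$ has a maximum at $x$, and $\nabla u(t,x)\ne0$, then at $(t,x)$
$$
\partial_tZ\le\Big(\tau'-\frac{q-1}2\Big)|\nabla u|^q.
$$
\end{lem}

\begin{proof}
Write $s:=|\nabla u|$ and $Z=u+\varphi(t,s)$. Near $(t,x)$, $u$ is smooth and $u_t=a_{ij}(\nabla u)u_{ij}+s^q$, where $a_{ij}$ is homogeneous of degree $p-2$. Choose coordinates with $\nabla u=se_1$ at $(t,x)$, so that $(a_{ij})=s^{p-2}\operatorname{diag}(p-1,1,\dots,1)$. At this point
$$
s_i=u_{1i},\qquad s_t=u_{1t},\qquad s_{ij}=u_{1ij}+\frac1s\sum_{l\ge2}u_{li}u_{lj}.
$$
The condition $\nabla Z=0$ gives $u_{11}=-k$ with $k:=s/\varphi_s$, and $u_{1i}=0$ for $i\ge2$. Differentiating the equation in $x_1$ and using the homogeneity of $a_{ij}$, we obtain
\begin{align*}
s_t-a_{ij}s_{ij}&=-s^{p-3}\sum_{i,j\ge2}u_{ij}^2-(p-2)s^{p-3}k\Big(\sum_{i\ge2}u_{ii}-(p-1)k\Big)-qks^{q-1}\\
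&\le(C_1-p+1)s^{p-3}k^2-qks^{q-1}.
\end{align*}
Since $a_{ij}Z_{ij}\le0$ and $s\varphi_{ss}\ge-\varphi_s$, it follows that
$$
Z_t\le s^q+\varphi_t+\varphi_s(s_t-a_{ij}s_{ij})-(p-1)s^{p-2}k^2\varphi_{ss}\le(\tau'-q+1)s^q+C_1\frac{s^{p-1}}{\varphi_s}.
$$
As $\varphi_s\ge A\nu s^{\nu-1}$, the last term is at most $(q-1)s^q/2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr6}]
Take $\tau=(q-1)(t-t_0)/2$. The function $t\mapsto\sup Z(t)$ is continuous and equals $\cE(t_0)$ at $t_0$. Whenever it exceeds $\cE(t_0)\ge\|u(t)\|_\infty$, it is attained at a point where $\nabla u\ne0$, and its upper left Dini derivative is non-positive by Lemma~\ref{led2}. So it never exceeds $\cE(t_0)$, which is \eqref{a4}.

Next, Lemma~\ref{led1} gives $u(t,y)\ge\cE(t_0)-4B\sigma^\nu$. Letting $2B\sigma^\nu$ decrease to $\cE(t_0)-u(t_0,y)$ yields \eqref{a5}.
\end{proof}

\begin{proof}[Proof of the bounds in Theorem~\ref{th5}]
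By \eqref{a4}, $E$ is non-increasing. Applying \eqref{a5} at a maximum point of $u(t_0)$ and letting $t\to\infty$ gives $2m\le E$. Since $E\le m+A\|\nabla u_0\|_\infty^\nu$, we deduce
$$
0\le2m(t)\le E(t)\le2A\|\nabla u_0\|_\infty^\nu,\qquad t>0.
$$
The lower bound on $M$ follows as $t\to0$. If $E(t)>0$, then $A|\nabla u|^\nu\ge E-m\ge E/2$ at a point where $\cE(t)$ is attained. Lemma~\ref{led2} with $\tau=0$ shows that, in the sense of upper left Dini derivatives,
$$
E'\le-\frac{q-1}2\Big(\frac E{2A}\Big)^{q/(p-q)}.
$$
Integration gives (a), (b), and (c) for $E/2$, and hence for $m$.
\end{proof}

\begin{proof}[Proof of Remark~\ref{re3}]
Let $R=|x|$. Then $u$ lies above the solution with initial condition $y\mapsto\omega(2R)\min\{1,(2-|y|/R)_+\}$. Applying \eqref{a5} to that solution and letting $t_0\to0$ gives $u(t,x)\ge\omega(2R)-A(\omega(2R)/R)^\nu$.
\end{proof}

\section{Rate of convergence to self-similarity}\label{s5}

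If $M=0$, Theorem~\ref{th1} follows from Theorem~\ref{th5}(a)--(c). From now on $M>0$. By Lemma~\ref{leb3}, there is $t_*>0$ such that $u(t,x)\le M/2$ for $t\ge t_*$ and $|x|\ge Lt^{1/q}$. To locate the region where $u$ is close to $M$, we use
$$
\Psi(t,\xi):=\max_{|x|\le Lt^{1/q}}\{u(t,x)-M+\xi\cdot x\},\qquad t\ge t_*.
$$
This function is convex in $\xi$, with $\Psi(t,0)=m(t)$ and $\Psi(t,\xi)\ge-L|\xi|t^{1/q}$.

\begin{lem}\label{lee1}
If $t_*\le t_1\le t_2$ and $L|\xi|t_2^{1/q}\le M/4$, then $\Psi(t_2,\xi)\le\Psi(t_1,\xi)+(t_2-t_1)|\xi|^q$.
\end{lem}

\begin{proof}
In $[t_1,t_2]\times\overline B(0,Lt_2^{1/q})$, the plane wave $M+\Psi(t_1,\xi)+(t-t_1)|\xi|^q-\xi\cdot x$ is at least $M/2$. It therefore lies above $u$ on the parabolic boundary, and hence inside.
\end{proof}

Put $a:=\nu$ if $\nu\le1$, and fix $a\in(1,\min\{\nu,q\})$ if $\nu>1$. Let $t_\sigma:=\sigma^{a-q}$. As $\sigma\to0$, we have $t_\sigma\to\infty$ and $t_\sigma\sigma^q=\sigma^a\to0$, and the bounds on $E$ from Section~\ref{s4} give
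\begin{equation}\label{e1}
0\le m(t_\sigma)\le E(t_\sigma)\le C\sigma^a.
\end{equation}
Set $\psi_\sigma(\eta):=\Psi(t_\sigma,\sigma\eta)/\sigma$. Let $\eta$ range in a fixed ball, on which the constants may depend, and let $\sigma$ be small. By Lemma~\ref{lee1}, convexity, and \eqref{e1},
\begin{equation}\label{e2}
\psi_{\theta\sigma}(\eta)-C\sigma^{a-1}\le\theta^{-1}\psi_\sigma(\theta\eta)\le\psi_\sigma(\eta)+C\sigma^{a-1},\qquad\theta\in[1/2,1].
\end{equation}
Furthermore,
\begin{equation}\label{e3}
u(t_\sigma,x)\le\max\big\{\omega_*(c/\sigma),\,M+\sigma\psi_\sigma(\eta)-\sigma\eta\cdot x\big\},\qquad x\in\RR^N.
\end{equation}
Indeed, for $|x|\le Lt_\sigma^{1/q}$ this is the definition of $\Psi$. For $Lt_\sigma^{1/q}\le|x|\le Lc/\sigma$ the second entry is at least $M/2$ if $c$ is small. For $|x|\ge Lc/\sigma$ we use Lemma~\ref{leb3}.

\begin{proof}[Proof of Theorems~\ref{th1} and~\ref{th2}: $q<p-1$]
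\textsl{Step 1: the set $K$.} Here $a>1$, so iterating \eqref{e2} gives $\psi_{\sigma'}(\eta)\le\psi_\sigma(\eta)+C\sigma^{a-1}$ for all $\sigma'\le\sigma$. Also $\psi_\sigma(\eta)+\psi_\sigma(-\eta)\ge0$. Hence $\psi_\sigma$ converges as $\sigma\to0$ to a finite convex function $\psi$, locally uniformly by convexity. By \eqref{e2}, $\psi$ is positively homogeneous of degree one. It is thus the support function of a non-empty compact convex set $K$.

We put $\sigma:=t^{-1/q}$ and $d:=\dist(x,K)$, and claim that, uniformly in $x$,
\begin{equation}\label{e4}
H_\infty(\sigma d)-o(\sigma)\le u(t,x)\le\max\{\omega_*(c/\sigma),H_\infty(\sigma d)\}+o(\sigma).
\end{equation}
This implies Theorem~\ref{th1} and the expansion in Theorem~\ref{th2}(c).

\smallskip\noindent\textsl{Step 2: upper bound.} By \eqref{e3} and Lemma~\ref{leb2}, uniformly for $|\xi|\le2\lambda(t)$,
\begin{equation}\label{e5}
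u(t,x)\le\cG_{\omega_*(c/\sigma),\,C\sigma^\nu}\big(M+\psi(\xi)+t|\xi|^q-\xi\cdot x+o(\sigma)\big).
\end{equation}
Choose $\xi$ of length $\min\{(d/qt)^{1/(q-1)},2\lambda\}$, pointing from the projection of $x$ on $K$ towards $x$. Then $\xi\cdot x-\psi(\xi)=|\xi|d$, and the argument of $\cG$ is at most
\begin{equation}\label{e6}
\max\big\{M-\gamma_q(\sigma d)^{q/(q-1)},-M\big\}+o(\sigma).
\end{equation}
Since $\nu>1$, \eqref{b1} gives the upper bound in \eqref{e4}.

\smallskip\noindent\textsl{Step 3: lower bound.} We may assume $|x|\le C/\sigma$. Write $x=|x|e$ with $|e|=1$, let $y$ be a maximizer in $\Psi(t_\sigma,\sigma e)$, and put $b:=(M-u(t_\sigma,y))/\sigma$. Then $y\cdot\eta-b\le\psi_\sigma(\eta)$ for all $\eta$, with equality for $\eta=e$. Taking $\eta=0$ and $\eta=2e$ gives
$$
-\psi_\sigma(0)\le b\le\psi_\sigma(2e)-2\psi_\sigma(e).
$$
Hence $b=o(1)$, $|y|\le C$, and $y\cdot e=\psi(e)+o(1)$, uniformly in $e$. As $d\ge|x|-\psi(e)$,
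\begin{equation}\label{e7}
|x-y|\le|x|-y\cdot e+\frac C{1+|x|}\le d+o(1)+\frac C{1+|x|}.
\end{equation}
Moreover $\cE(t_\sigma)-u(t_\sigma,y)=o(\sigma)$. Given $\e>0$, for large $t$ we may therefore use Lemma~\ref{led1} and Proposition~\ref{prc1}(iii) with the parameter $(\e\sigma)^{1/\nu}$, which is much larger than $\sigma$. Since $t_\sigma/t=\sigma^a$, we get
$$
u(t,x)\ge M-4B\e\sigma+P(t-t_\sigma,x-y)\ge M-\gamma_q(\sigma|x-y|)^{q/(q-1)}-4B\e\sigma-C\sigma^a-C\sigma^\nu\log t.
$$
By \eqref{e7}, replacing $|x-y|$ with $d$ costs $o(\sigma)$. Indeed, if $|x|\ge\sigma^{-1/2}$ the excess in \eqref{e7} is $o(1)$, and otherwise the slope of $r\mapsto(\sigma r)^{q/(q-1)}$ at $|x-y|$ is $o(\sigma)$. As $\e$ is arbitrary and $u\ge0$, \eqref{e4} follows.

\smallskip\noindent\textsl{Step 4: every set occurs.} Let $K_0$ be a non-empty compact convex set with support function $\psi_0$, and let $M_0>0$ and $k:=\nu/(\nu-1)$. Choose $c_0>0$ with $(c_0k)^{\nu-1}(N-1+(k-1)(p-1))\le1$. Direct computation shows that $M_0-c_0|x-y|^k$ is a stationary subsolution. Take $u_0:=(M_0-c_0\dist(\cdot,K_0)^k)_+$. By comparison, $u(t,y)=M_0$ for $y\in K_0$, so $M=M_0$ and $\psi\ge\psi_0$. Conversely, Young's inequality gives $u_0\le(M+\psi_0(\xi)+C|\xi|^\nu-\xi\cdot x)_+$. By Lemma~\ref{leb2}, $\psi_\sigma\le\psi_0+C\sigma^{a-1}$ on the unit sphere. Hence $K=K_0$.
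\end{proof}

We turn to $q\ge p-1$, that is, $\nu\le1$. We put
$$
\alpha:=\frac\nu{q-\nu},\qquad b_\sigma:=\begin{cases}\sigma^\nu&\mbox{if $\nu<1$ or $u_0$ is compactly supported},\\ \sigma|\log\sigma|&\mbox{otherwise}.\end{cases}
$$

\begin{lem}\label{lee2}
If $q\ge p-1$, then $\Psi(t_\sigma,\xi)\le Cb_\sigma$ for $|\xi|=\sigma$ small.
\end{lem}

\begin{proof}
Summing \eqref{e2} over dyadic scales gives the bound $C\sigma^\nu$ if $\nu<1$, and $C\sigma|\log\sigma|$ if $\nu=1$. It remains to remove the logarithm when $\nu=1$ and $u_0$ is supported in $B(0,R_0)$. In that case $p>2$ and $\alpha=1/(q-1)$.

\smallskip\noindent\textsl{Step 1.} We claim that for each $\e>0$ there is $R_\e$ such that
\begin{equation}\label{e8}
u(t,x)\le M+\e t^{-\alpha},\qquad t>0,\ |x|\ge R_\e.
\end{equation}
We use Aleksandrov's reflection argument (see \cite{Va07}). If $|x|\ge|y|+2R_0$, the hyperplane bisecting $[x,y]$ separates $x$ from $B(0,R_0)$. Comparing $u$ with its reflection gives $u(t,x)\le u(t,y)$. So, if \eqref{e8} fails at some $|x|\ge R+2R_0$, then $u(t)\ge M+\e t^{-\alpha}$ in $B(0,R)$. The function $w:=\cE(t)-u(t)$ then satisfies $w(0)\le E(t)\le Ct^{-\alpha}$ and $|\nabla w|\le w/2$. Hence $M-u(t,y)\le Ct^{-\alpha}e^{|y|/2}$ for all $y$.

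On the other hand, since $q=p-1$, the weak formulation shows that $\int u(t,y)e^{-|y|}dy$ is non-decreasing; similar weights are used in \cite{LS05,La08}. Therefore
$$
0\ge t^\alpha\int_{\RR^N}(u(t,y)-M)e^{-|y|}dy\ge\e\int_{|y|<R}e^{-|y|}dy-C\int_{|y|>R}e^{-|y|/2}dy.
$$
This is false for large $R$, which proves \eqref{e8}.

\smallskip\noindent\textsl{Step 2.} Let $k$ be smooth and non-decreasing on $[0,\infty)$, with $k(r)=e^{2r}$ on $[0,1]$ and $k\le8$. Fix $\eta\in(0,1)$ with $9\eta^{q-1}\le\alpha$, put $\e:=\eta^q/\alpha$, and define $f$ by $f(0)=-\e$ and $f'=\eta k^{1/q}$. Then $\eta r-\e\le f(r)\le8r$. For $|e|=1$, the function $Z:=M-t^{-\alpha}f(x\cdot e-R)$ satisfies
$$
t^{\alpha+1}\cL Z=\alpha f+\eta^q(k'-k)\ge0\qquad\mbox{for } x\cdot e\ge R.
$$
Indeed, the middle expression is at least $-\eta^q+\eta^q$ on $[0,1]$ and at least $\alpha\eta-9\eta^q$ on $[1,\infty)$.

Take $t_1\ge t_*$ such that $8Lt^{1/q-\alpha}\le M/2$ for $t\ge t_1$, and then $R\ge\max\{R_\e,Lt_1^{1/q}\}$. On the boundary of $\{x\cdot e>R,\ |x|<Lt^{1/q}\}$ we have $u\le Z$, by \eqref{e8} on the flat part and because $u\le M/2\le Z$ on the rest. So $u\le Z$ in this set, for every $e$. Using also $m(t)\le Ct^{-\alpha}$, we obtain $\Psi(t,\xi)\le C\sigma$ for $|\xi|=\sigma:=\eta t^{-\alpha}$. Since $t\le t_\sigma$, Lemma~\ref{lee1} completes the proof.
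\end{proof}

\begin{prop}\label{pre3}
Let $q\ge p-1$. If $\sigma$ is small, $t\ge\sigma^{-q}b_\sigma$, and $\zeta(t,x)\le\sigma$, then
\begin{equation}\label{e9}
M+P-Cb_\sigma\le u\le\cG_{\omega_*(c/\sigma),\,C\sigma^\nu}(M+P+Cb_\sigma).
\end{equation}
Outside the ball $\{\zeta(t,\cdot)\le\sigma\}$, $u(t)$ does not exceed the value of the right-hand side on the boundary of that ball.
\end{prop}

\begin{proof}
Put $t_0:=t_{4\sigma}$ and $\ell:=\omega_*(c/\sigma)$. By \eqref{e3} and Lemma~\ref{lee2}, $u(t_0,x)\le\max\{\ell,M+Cb_\sigma-4\sigma|x|\}$. In particular, a maximum point $y$ of $u(t_0)$ satisfies $\sigma|y|\le Cb_\sigma$. By \eqref{e1}, Lemma~\ref{led1} applies at $y$ with a parameter $\sigma_1=C\sigma\ge\sigma$. Since $\cT_\sigma V^+(0,x)\ge-4\sigma|x|$, Lemma~\ref{leb2} applies as well. For $t\ge t_0$ we get
$$
M-C\sigma^\nu+\cT_{\sigma_1}V^-(t-t_0,x-y)\le u(t,x)\le\cG_{\ell,\,C\sigma^\nu}\big(M+Cb_\sigma+\cT_\sigma V^+(t-t_0,x)\big).
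$$
Let $t\ge C_2\sigma^{-q}b_\sigma$ and $\zeta\le\sigma/C_2$, with $C_2$ large. Then $(t,x)$, $(t-t_0,x)$, and $(t-t_0,x-y)$ lie in the convex region of Proposition~\ref{prc1}(iii), for both $\sigma$ and $\sigma_1$. Both barriers thus differ from $P(t,x)$ by at most $C(\sigma^\nu+\sigma^qt_0+\sigma|y|)\le Cb_\sigma$. Since $\nu<q$, replacing $\sigma$ by a large multiple removes $C_2$ and gives \eqref{e9}. The last assertion holds because $V^+$ is radially non-increasing.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th1} for $q\ge p-1$ and of Theorem~\ref{th2}(b)]
Take $\sigma=2\lambda(t)$ with $t$ large. Since $M+P\le-M$ where $\zeta\ge\sigma$, Proposition~\ref{pre3} and \eqref{b1} give
$$
(M+P)_+-Cb_\sigma\le u\le(M+P)_++\omega(ct^{1/q})+Cb_\sigma\qquad\mbox{in }\RR^N.
$$
Both $b_\sigma$ and $|(M+P)_+-h_\infty|$ are $O(t^{-\mu}\log t)$, and $b_\sigma=O(t^{-\mu})$ if $u_0$ is compactly supported.
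\end{proof}

\section{The universal expansion for $q>p-1$}\label{s6}

In this section $\nu<1$. We put
$$
\beta:=\frac{1-\nu}{q-\nu}>0,\qquad z:=t\zeta^{q-\nu},\qquad S:=\zeta+t^{-1/(q-\nu)}.
$$
The variable $z$ is a constant multiple of a positive power of $|x|t^{-\beta}$. We first study $u$ near its maximum through the solutions $v_\sigma:=\cT_{1/\sigma}(u-M)$.

\begin{lem}\label{lef1}
As $\sigma\to0$, $v_\sigma$ converges locally uniformly in $Q_\infty$ to a solution $U$ which depends only on $N$, $p$, and $q$ and satisfies
\begin{equation}\label{f1}
|U-P|\le CS^\nu,\qquad|\nabla U|\le CS.
\end{equation}
Moreover $U(t,x)=t^{-\alpha}F(|x|t^{-\beta})$, and $t^\alpha m(t)\to F(0)>0$ as $t\to\infty$.
\end{lem}

This completes the proof of Theorem~\ref{th5}.

\begin{proof}
Apply \eqref{e9} with the parameter $\sigma S(t,x)$. By \eqref{b1}, $|v_\sigma-P|\le CS^\nu$ on any compact subset of $Q_\infty$ once $\sigma$ is small, with $C$ independent of that subset. Then \eqref{a4}, started at half the time, gives $t|\nabla v_\sigma|^q\le C(t^{-\alpha}+|v_\sigma|)\le CtS^q$. By Proposition~\ref{prb1}, the functions $v_\sigma$ and their gradients are locally precompact, and each limit is a viscosity and weak solution satisfying \eqref{f1}. By Proposition~\ref{prA}, there is only one such solution. It is therefore invariant under rotations and scalings, which gives its form.

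By Lemma~\ref{lee2}, the maximum points of $v_\sigma(1,\cdot)$ stay bounded. Hence $t^\alpha m(t)\to\max F$, which equals $F(0)$ by Proposition~\ref{prA}. In particular $F(0)\ge0$. Now $F$ is $\mathcal C^1$, $F'(0)=0$, and
$$
(|F'|^{p-2}F')'+\frac{N-1}r|F'|^{p-2}F'+|F'|^q+\alpha F+\beta rF'=0.
$$
So $\mathcal H:=\frac{p-1}p|F'|^p+\frac\alpha2F^2$ satisfies $\mathcal H'\le|F'|^{q+1}\le C\mathcal H$ on bounded intervals, as $q+1>p$. If $F(0)=0$, then $F\equiv0$, contradicting \eqref{f1}.
\end{proof}

The next barriers carry this information along the rays on which $\zeta$ is constant.

\begin{lem}\label{lef2}
For $\phi\in\mathcal C^\infty([1/2,2])$, put $Y^\pm:=P+\phi(\zeta)\mp\zeta^\nu z^{-1/2}$. If $1/2\le\zeta\le2$ and $t$ is large, depending on a bound for $\|\phi\|_{\mathcal C^2}$, then
$$
\pm\cL Y^\pm>0,\qquad-C/t\le\Delta_pY^\pm\le0,\qquad\big||\nabla Y^\pm|-\zeta\big|\le t^{-1/2}.
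$$
\end{lem}

\begin{proof}
Write $Y^\pm=h+k$ with $h:=-(q-1)t\zeta^q$. Then $\partial_th=\zeta^q$, $\nabla h=-\zeta x/|x|$, $D^2h=O(1/t)$, and $\Delta_ph=-\kappa\zeta^\nu/t$. Also $\nabla k=O(t^{-1}\log t)$ and $D^2k=O(t^{-2}\log t)$. The last two claims follow. Since $\partial_t+t^{-1}x\cdot\nabla$ annihilates $\zeta$, Taylor's formula gives
$$
\cL Y^\pm=\partial_tk+\frac xt\cdot\nabla k+\frac{\kappa\zeta^\nu}t+O\Big(\frac{\log^2t}{t^2}\Big)=\pm\frac{\zeta^\nu z^{-1/2}}{2t}+O\Big(\frac{\log^2t}{t^2}\Big).\qedhere
$$
\end{proof}

\begin{lem}\label{lef3}
There is $c_\star\in\RR$ such that $U=P+(c_\star+o(1))\zeta^\nu$ as $z\to\infty$.
\end{lem}

\begin{proof}
By self-similarity and \eqref{f1}, $U=P+\zeta^\nu(g(z)-z^{-1/2})$, where $g$ is continuous and bounded on $[1,\infty)$. Suppose that $g$ has a local maximum at a large $z_1$, and take $\phi=g(z_1)\zeta^\nu$. Then $U-Y^+$ has a local maximum at the points where $t=z_1$ and $\zeta=1$. This contradicts $\cL Y^+>0$. So $g$ is eventually monotone and has a limit.
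\end{proof}

\begin{proof}[Proof of Theorem~\ref{th2}(a)]
It suffices to check the expansion along sequences $(t_n,x_n)$ with $t_n\to\infty$ and $\zeta_n/\lambda_n\to\vartheta\in[0,\infty]$, where $\zeta_n:=\zeta(t_n,x_n)$ and $\lambda_n:=\lambda(t_n)$. By assumption $\omega_*(R)=o(R^{-\nu})$. By \eqref{a3},
\begin{equation}\label{f2}
\cG_{0,\delta}(v)=v_++o(\delta)\quad\mbox{as }\delta\to0,\mbox{ uniformly for } |v|\ge c.
\end{equation}
If $\vartheta>1$, both $u$ and the proposed profile are $o(\lambda_n^\nu)$, by \eqref{f2} and Proposition~\ref{pre3} with $\sigma=2\lambda_n$. If $\vartheta=0$, both equal $M+P+o(\lambda_n^\nu)$, by \eqref{f2} and Proposition~\ref{pre3} with $\sigma=\e\lambda_n$ for arbitrary $\e>0$.

Let $0<\vartheta\le1$, and write $v_n$ for $v_\sigma$ with $\sigma=\zeta_n$. The scaling sends $(t_n,x_n)$ to a point $(T_n,y_n)$ where $\zeta=1$, and $T_n\to\infty$. It sends the level $u=0$ to $\ell_n:=-M\zeta_n^{-\nu}\to-\infty$. By \eqref{e9} with $\sigma=2\zeta_n$, there is $C_3\ge2$ such that
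\begin{equation}\label{f3}
\max\{\ell_n,P-C_3\}\le v_n\le\cG_{\ell_n+o(1),\,C_3}(P+C_3)\qquad\mbox{for } t\ge1,\ \zeta\le2.
\end{equation}
Fix $\e\in(0,1/2)$. Let $Y^\pm$ correspond to $\phi^\pm:=c_\star\zeta^\nu\pm(\e+\Lambda(\zeta-1)^2)$, and put
$$
Z^+:=\cG_{\ell_n+\e,\,1+\e}(Y^+),\qquad Z^-:=\max\big\{\ell_n,\cG_{\ell_n-\e,\,1-\e}(Y^-)\big\}.
$$
We compare $v_n$ with $Z^\pm$ in $\mathcal O:=\{T<t\le T_n,\ |\zeta-1|<\e/2\}$, choosing first $\Lambda$, then $T$, and then $n$ large.

\smallskip\noindent\textsl{Lateral boundary.} Since $G(-\infty)=0$, there is $C_\e$ such that $\cG_{\ell,\delta}(v)\le\max\{\ell+\e/2,v+C_\e\}$ for all $\ell$, $v$, and $\delta\le C_3$. Choose $\Lambda$ so that $\pm(Y^\pm-P)\ge C_3+C_\e$ when $|\zeta-1|=\e/2$ and $t\ge1$. Then \eqref{f3} gives $Z^-\le v_n\le Z^+$ there.

\smallskip\noindent\textsl{Differential inequalities.} For large $T$ we have $\big||\nabla Y^\pm|^\nu-1\big|\le3\e/4$ in $\mathcal O$. So the last term of \eqref{b2} has the sign $\pm$ and modulus at least $c\e(\theta-\theta^q)$. The first term has the same sign by Lemma~\ref{lef2}. For $Z^+$, the middle term is at least $-C(\theta-\theta^q)/t$. Where $Z^->\ell_n$, $\theta$ is bounded below in terms of $\e$, so the middle term is at most $C(\e)(\theta-\theta^q)/t$. Hence $Z^+$ is a supersolution and $Z^-$ a subsolution in $\mathcal O$ if $T$ is large, independently of $n$.

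\smallskip\noindent\textsl{Initial time.} By Lemma~\ref{lef3}, $Y^-+\e/2\le U\le Y^+-\e/2$ for $t=T$ and $|\zeta-1|\le\e/2$, if $T$ is large. On this compact set $v_n\to U$ and $Z^\pm\to Y^\pm$ uniformly as $n\to\infty$.

\smallskip
Thus $Z^-\le v_n\le Z^+$ in $\mathcal O$ for large $n$. At $(T_n,y_n)$, both barriers equal $\cG_{\ell_n,1}(P+c_\star)+O(\e)+o(1)$. As $\e$ is arbitrary, we conclude that
$$
u=\cG_{0,\zeta_n^\nu}(M+P+c_\star\zeta^\nu)+o(\lambda_n^\nu)\qquad\mbox{at }(t_n,x_n).
$$
The index $\zeta_n^\nu$ may be replaced by $\lambda_n^\nu$, by Lipschitz continuity if $\vartheta=1$ and by \eqref{f2} if $\vartheta<1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{co4}]
Here $\omega_*(R)=0$ for large $R$, and the second bound in \eqref{b1} is available. For $q<p-1$ the result follows from \eqref{e4}--\eqref{e6}, since the slope of $H_\infty(r/t^{1/q})$ at the edge of its support is $\lambda(t)=Ct^{-1/q}$.

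For $q=p-1$, Proposition~\ref{pre3} shows that $u>0$ where $M+P\ge C\lambda$ and $u=0$ where $M+P\le-C\lambda$.

For $q>p-1$, put $\Xi:=(M+P+c_\star\zeta^\nu)/\lambda^\nu$ and fix $\e'>0$. By Theorem~\ref{th2}(a), $u>0$ where $\Xi\ge-r_\star+\e'$, for large $t$. Next consider a sequence as in the preceding proof with $\Xi\le-r_\star-\e'$, so that $\vartheta\ge1$. If $\vartheta>1$, Proposition~\ref{pre3} gives $u(t_n,x_n)=0$ for large $n$. If $\vartheta=1$, we note that \eqref{f3} now holds without the term $o(1)$. By \eqref{b1}, the comparison remains valid with $Z^+=\cG_{\ell_n,1+\e}(Y^+)$. For small $\e$ it again gives $u(t_n,x_n)=0$.

In the last two cases it remains to solve for $|x|$. The functions $M+P$ and $\Xi$ decrease in $|x|$ where $t\zeta^{q-\nu}$ is large, and $M+P\to M$ elsewhere. For $|x|=R_\infty+d$ with $d=O(\lambda^{\nu-1}\log t)$, Taylor's formula gives $\zeta\sim\lambda$ and
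$$
M+P=-\lambda d-\kappa\lambda^\nu\log(t\lambda^{q-\nu})+o(\lambda^\nu).
$$
This yields the stated radii.
\end{proof}

\appendix
\section{Uniqueness of the singular solution}

We keep the notation of Section~\ref{s6}. The proof below combines reflection with an intersection argument of Sturm type.

\begin{prop}\label{prA}
Let $\nu<1$. There is at most one viscosity and weak solution $U$ to $\cL U=0$ in $Q_\infty$ satisfying \eqref{f1} for some $C$. It is radially symmetric and non-increasing in $|x|$.
\end{prop}

\begin{proof}
By \eqref{f1}, $U\sim-\gamma_q|x|^{q/(q-1)}t^{-1/(q-1)}$ as $|x|t^{-\beta}\to\infty$. Since $\beta>0$, any two such solutions satisfy, for fixed $\eta,T,r_0>0$,
\begin{equation}\label{g1}
U_2(t+\eta,y)-U_1(t,x)\to\infty\quad\mbox{as } |x|+\frac1t\to\infty,\quad t\le T,\ |x|\ge\max\{r_0,|y|\}.
\end{equation}

\smallskip\noindent\textsl{Step 1: $U$ is smooth and $\partial_tU>0$ where $z$ is large.} Take points at which $z\to\infty$. Scalings and rotations preserve \eqref{f1}, so we may instead consider solutions $U_n$ and points $(t_n,x_n)$ with $x_n=qt_ne_1$ and $t_n\to\infty$. We have $P(t_n+t,x_n+x)-P(t_n,x_n)\to t-x_1$ locally uniformly. Along a subsequence, the functions $U_n(t_n+t,x_n+x)-P(t_n,x_n)$ thus converge locally uniformly, with their gradients, to a solution in $\RR\times\RR^N$. We write it as $t-x_1+w(t,x-qte_1)$, where $w$ and $\nabla w$ are bounded. Then
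$$
\partial_tw-\operatorname{div}\mathbf a(\nabla w)=\mathbf b(\nabla w),
$$
with $\mathbf a(\xi):=|\xi-e_1|^{p-2}(\xi-e_1)+e_1$ and $\mathbf b(\xi):=|\xi-e_1|^q-1+q\xi_1$. On bounded sets,
$$
\mathbf a(\xi)\cdot\xi\ge c|\xi|^2,\qquad|\mathbf a(\xi)|\le C|\xi|,\qquad|\mathbf b(\xi)|\le C|\xi|^2.
$$
Under these conditions bounded weak solutions obey an interior H\"older estimate \cite[Chapter~V, Theorem~1.1]{LSU}. It applies to $w(R^2t,Rx)$ uniformly in $R$, so $w$ is constant. Hence $\nabla U_n\to-e_1$ near $(t_n,x_n)$, and Schauder estimates give $\partial_tU_n(t_n,x_n)\to1$.

\smallskip\noindent\textsl{Step 2: symmetry.} Let $\Pi$ be a closed half-space not containing the origin, and let $x^*$ be the reflection of $x$ in $\partial\Pi$. Then $|x^*|\le|x|$ for $x\in\Pi$. Fix $T>0$. For each $x$, $z$ decreases in $t$, and the part of $(0,T+1]\times\partial\Pi$ where $z$ stays below a given constant is compact. By Step~1 and uniform continuity,
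$$
U(t,x)\le U(t+\eta,x)+\delta(\eta)\quad\mbox{on }(0,T]\times\partial\Pi,\qquad\delta(\eta)\to0\ \mbox{ as }\eta\to0.
$$
By \eqref{g1} and comparison in bounded cylinders, $U(t,x)\le U(t+\eta,x^*)+\delta(\eta)$ in $(0,T]\times\Pi$. Letting $\eta\to0$ and varying $\Pi$ gives $U(t,x)\le U(t,y)$ whenever $|y|<|x|$. So $U$ is radial and non-increasing.

\smallskip\noindent\textsl{Step 3: uniqueness.} Let $D(t,r):=U_2(t+\eta,r)-U_1(t,r)$ with $\eta>0$. We claim that $D$ is non-decreasing in $r$. Suppose that $D(T,r_1)>d_1>d_2>D(T,r_2)$ with $r_1<r_2$. Choose $r_0>0$ so that the oscillation of $U_2(t+\eta,\cdot)$ on $[0,r_0]$ is less than $d_1-d_2$ for $t\in[0,T]$. By \eqref{g1}, there are $t_0\in(0,T)$ and $R>\max\{r_0,r_2\}$ such that $D>d_1$ on $\{t_0\}\times[r_0,R]$ and on $[t_0,T]\times\{R\}$.

By comparison, every connected component of $\{D<d_2\}$ or of $\{D>d_1\}$ in the rectangle $[t_0,T]\times[0,R]$ meets $\{t=t_0\}\cup\{r=R\}$. So an arc in $\{D<d_2\}$ joins $(T,r_2)$ to a point $(t_0,r_2')$ with $r_2'<r_0$. An arc in $\{D>d_1\}$ joins $(T,r_1)$ to $\{t=t_0\}\cup\{r=R\}$. It cannot cross the first arc, so it ends at $(t_0,r_1')$ with $r_1'<r_2'$. Since $U_1(t_0,\cdot)$ is non-increasing,
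$$
d_1-d_2<D(t_0,r_1')-D(t_0,r_2')\le U_2(t_0+\eta,r_1')-U_2(t_0+\eta,r_2')<d_1-d_2,
$$
a contradiction.

Letting $\eta\to0$ and exchanging the two solutions, we see that $U_2-U_1$ depends only on $t$. By the equation it is constant. By \eqref{f1} at $x=0$, it tends to zero as $t\to\infty$. Hence $U_1=U_2$.
\end{proof}

\end{document}
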